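# Union-closed Families Generated by Hypergraphs of Rank Three

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $E$ be a non-empty hypergraph whose edges have at most three vertices, and let $\mathcal F$ consist of all unions of edges. Theorem: Some edge is included in at most half of the members of $\mathcal F$, and in fewer than half unless $\mathcal F$ is a Boolean lattice. Dually, the union-closed sets conjecture, together with Poonen's strict form of it, holds for every family in which no element belongs to more than three generators. Knill proved the non-strict assertion with two in place of three. After a short account of earlier work, the theorem is proved in a weighted form. The proof compares the number of times a vertex cannot be deleted from a member of $\mathcal F$ with the number of times it prevents the deletion of another vertex. The same comparison settles linear hypergraphs of rank four, and hypergraphs of any rank in which every vertex is the kernel of a large sunflower.

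## 1 Preliminaries

All sets are finite. We write $U+v$ for $U\cup\{v\}$ and $U-v$ for $U\setminus\{v\}$. A *hypergraph* $E$ is a family of non-empty sets, called *edges*. Its *vertices* are the elements of $V=\bigcup E$. Its *rank* is the largest size of an edge, and its *maximum degree* is the largest number of edges with a common vertex. It is *linear* iff distinct edges share at most one vertex.

The union-closed family *generated* by $E$ is
$$\mathcal F(E)=\Big\{\bigcup E' \;\Big|\; E'\subseteq E\Big\}.$$
It contains $\emptyset$. Let $\mathcal F=\mathcal F(E)$. The *generators* of $\mathcal F$ are the non-empty members which are not unions of smaller members. They form a subfamily $G(\mathcal F)$ of $E$ which also generates $\mathcal F$. Call $\mathcal F$ *Boolean* iff $|\mathcal F|=2^{|G(\mathcal F)|}$, or equivalently, iff $\mathcal F$ is order-isomorphic to a power set.

For a set $X$, let $\mathcal F_{\supseteq X}=\{U\in\mathcal F\mid U\supseteq X\}$. The *density* of $X$ is $|\mathcal F_{\supseteq X}|/|\mathcal F|$. The largest member of $\mathcal F$ included in $X$ is
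$$\pi(X)=\bigcup\{e\in E\mid e\subseteq X\}.$$

Two standard translations will be used. For the first, let $\mathcal G$ be a hypergraph and $\mathcal H=\mathcal F(\mathcal G)$. For $x\in\bigcup\mathcal G$ put $e_x=\{A\in\mathcal G\mid x\in A\}$, and let $E$ consist of the sets $e_x$. The rank of $E$ is the maximum degree of $\mathcal G$.

**Observation 1.1** *The map $W\mapsto\{A\in\mathcal G\mid A\not\subseteq W\}$ is an order anti-isomorphism from $\mathcal H$ onto $\mathcal F(E)$. The image of $W$ includes $e_x$ iff $x\notin W$.*

Indeed, the image of $W$ is $\bigcup_{x\notin W}e_x$, and $W$ is the union of the members of $\mathcal G$ outside its image. Any set $\bigcup_{x\in Z}e_x$ is the image of the union of the members of $\mathcal G$ disjoint from $Z$.

For the second translation (see [1]), take a bipartite graph with classes $X$ and $Y$, and let $E$ consist of the non-empty neighborhoods of the vertices of $X$.

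**Observation 1.2** *The map $S\mapsto Y\setminus S$ is a bijection from the maximal stable sets onto $\mathcal F(E)$. A vertex of $X$ belongs to $S$ iff its neighborhood is included in $Y\setminus S$.*

## 2 The union-closed sets conjecture

Frankl's question is surveyed by Bruhn and Schaudt [2].

**Problem 2.1** *If a union-closed family has a non-empty member, must some element belong to at least half of its members?*

Poonen [9] conjectured a strict form: if the family separates its elements and is not a power set, then some element belongs to more than half of the members. By Observation 1.1, Problem 2.1 splits into one question for each $r$.

**Problem 2.2** *Does every non-empty hypergraph of rank at most $r$ have an edge of density at most $\frac12$?*

**Theorem 2.3** (Knill [7]) *The answer is yes for $r=2$.*

Knill takes an edge of least degree and uses Kleitman's lemma to estimate how often its vertices can be deleted from a member of $\mathcal F$ without isolating other vertices. The statement was later conjectured by El-Zahar [4], who also noted the hypergraph form of Problem 2.1. It was proved again by Llano, Montellano-Ballesteros, Rivera-Campo and Strausz [8].

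Certain configurations of small sets force a positive answer to Problem 2.1.

**Theorem 2.4** *A union-closed family has an element in at least half of its members if it contains a set of size one or two (Sarvate and Renaud [11]), or three distinct sets of size three with a common element (Vaughan [12]).*

Theorems 2.3 and 2.4 were combined to give the result closest to the present one.

**Theorem 2.5** (Bruhn, Charbit, Schaudt and Telle [1]) *In a bipartite graph with at least one edge and all degrees at most three, each class has a vertex which belongs to at most half of the maximal stable sets.*

This answers Problem 2.2 when both the rank and the maximum degree are at most three.

Reinhold [10] proved the lattice form of the conjecture for lower semimodular lattices. A derivation of Theorem 2.3 from his result is proposed in [2, Section 3.2]. However, $\mathcal F(E)$ need not be lower semimodular even for a graph. For the four-cycle $abcd$, the join of $abc$ and $cda$ covers $cda$, while their meet $\emptyset$ is not covered by $abc$.

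For unrestricted families, Gilmer [5] obtained the first constant in place of $\frac12$ in Problem 2.1. Successive refinements of his entropy method have reached $0.38288\ldots$ (Jiang [6], Costa and Sadhu [3]). In Problem 2.2 this gives an edge of density less than $0.6172$.

Section 3 answers Problem 2.2 for $r=3$, with no restriction on degrees, and determines the case of equality. Section 4 gives partial answers for larger $r$. The full problem for $r\ge4$ is not settled here, and the constant for unrestricted families is not improved.

The study of deletions and of the vertices they isolate goes back to [7]. Lemma 3.4 below and its application to a vertex in at most two maximal edges are taken from [1], where they generalize the argument of [11]. The only earlier result used without proof is Theorem 2.4, in Corollary 3.13.

## 3 Families generated by hypergraphs of rank three

In its simplest form, the main result reads as follows.

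**Theorem 3.1** *Let $\mathcal F$ be generated by a non-empty hypergraph of rank at most three. Then some $e\in G(\mathcal F)$ satisfies $|\mathcal F_{\supseteq e}|\le\frac12|\mathcal F|$. If $\mathcal F$ is not Boolean, then some $e\in G(\mathcal F)$ satisfies $|\mathcal F_{\supseteq e}|<\frac12|\mathcal F|$.*

In a Boolean family every generator has density exactly $\frac12$, so only the second assertion needs proof. It follows from a weighted version, Theorem 3.11, which is better suited to induction. The first steps hold for every rank. Let $E$ be a hypergraph and $\mathcal F=\mathcal F(E)$. The letter $U$ always denotes a member of $\mathcal F$.

**Definition.** A *weight* is a positive function $\omega$ on $\mathcal F$ such that $U\subseteq U'$ implies $\omega(U)\ge\omega(U')$. Put $\omega(X)=0$ for $X\notin\mathcal F$. Write $\omega[P]$ for the total weight of the members $U$ with property $P$. For $e\in E$, let
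$$D(e)=\omega[e\not\subseteq U]-\omega[e\subseteq U].$$

For $\omega=1$, the density of $e$ is less than $\frac12$ iff $D(e)>0$.

**Definition.** Let $y,v$ be distinct vertices of $U$. Then $y$ *depends* on $v$ in $U$ iff every edge $e$ with $y\in e\subseteq U$ contains $v$. The vertex $v$ is *blocked* in $U$ iff it has a dependent in $U$.

**Observation 3.2** *For $v\in U$, the set $\pi(U-v)$ is obtained from $U$ by deleting $v$ and its dependents. Hence $v$ is blocked iff $U-v\notin\mathcal F$. If the rank is at most $r$, then each vertex depends on at most $r-1$ vertices in $U$.*

**Definition.** For $v\notin U$, let $b_v(U)=\omega(U)-\omega(U+v)$, which is non-negative. Let
$$\beta_v=\sum_{U\not\ni v}b_v(U),\qquad \delta_v=\omega[v\text{ is blocked in }U].$$

**Lemma 3.3** *If $v\in e\in E$, then*
$$\delta_v=\beta_v+2\,\omega[v\in U,\ e\not\subseteq U]-D(e).$$

**Proof.** The sum of $\omega(U+v)$ over $U\not\ni v$ is the weight of the members in which $v$ occurs and is not blocked. Therefore
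$$\beta_v-\delta_v=\omega[v\notin U]-\omega[v\in U].\tag{1}$$
Adding $2\,\omega[v\in U,\ e\not\subseteq U]$ to the right side gives $D(e)$. ∎

**Definition.** An edge is *maximal* iff no other edge includes it. Let $S_v$ be the set of maximal edges containing $v$, and let $N_v=\bigcup S_v$. Let $t_v(U)$ be the number of edges of $S_v$ included in $U$, and let
$$q_v=\omega[v\in U,\ t_v(U)\le1].$$

**Lemma 3.4** *If $U\supseteq N_v$, then $U=\pi(U-v)\cup N_v$. Consequently $U\mapsto\pi(U-v)$ is one-to-one on $\mathcal F_{\supseteq N_v}$, and*
$$\omega[N_v\subseteq U]\le\omega[v\notin U].$$

**Proof.** An edge included in $U$ lies in $N_v$ if it contains $v$, and in $\pi(U-v)$ otherwise. The inequality follows because $\omega(U)\le\omega(\pi(U-v))$. ∎

**Lemma 3.5** *Suppose that $D(e)\le0$ for every $e\in S_v$.*

(i) *If $|S_v|\ge3$, then $\delta_v\ge\beta_v+2q_v$.*

(ii) *If $|S_v|\le2$, then $D$ vanishes on $S_v$, every edge containing $v$ is in $S_v$, and every $W\in\mathcal F$ with $v\notin W$ satisfies*
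$$\pi\big((W\cup N_v)-v\big)=W,\qquad \omega(W\cup N_v)=\omega(W).$$

**Proof.** Let $d=|S_v|$ and suppose that $d\ge3$. By Lemma 3.4 and (1),
$$\omega[v\in U,\ t_v(U)<d]\ge\omega[v\in U]-\omega[v\notin U]=\delta_v-\beta_v.$$
Summing Lemma 3.3 over $S_v$ gives
$$\begin{aligned}
d(\delta_v-\beta_v)&\ge2\sum_{U\ni v}\omega(U)\big(d-t_v(U)\big)\\
&\ge2(d-2)q_v+2\,\omega[v\in U,\ t_v(U)<d]\\
&\ge2(d-2)q_v+2(\delta_v-\beta_v).
\end{aligned}$$
This proves (i).

Now let $S_v=\{e,f\}$, where $e=f$ is allowed. Then
$$\begin{aligned}
0\ge\tfrac12\big(D(e)+D(f)\big)&=\omega[e\not\subseteq U,\ f\not\subseteq U]-\omega[N_v\subseteq U]\\
&\ge\omega[v\notin U]-\omega[N_v\subseteq U]\ge0,
\end{aligned}$$
so all three inequalities are equalities. The first gives $D(e)=D(f)=0$. By the second, every member containing $v$ includes $e$ or $f$. Since $e$ and $f$ are maximal, they are the only edges containing $v$. By the third, the map of Lemma 3.4 preserves weight and is onto $\{W\in\mathcal F\mid v\notin W\}$. The preimage of $W$ is $W\cup N_v$. ∎

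**Example 3.6** These lemmas already prove Theorem 2.3. Let the rank be at most two and let $\omega=1$. Suppose that $D(e)<0$ for all $e$. Lemmas 3.3 and 3.5 give $\delta_v>0$ and $\delta_v\ge2q_v$ for all $v$. Every blocked vertex has a dependent $y$, which has $t_y(U)\le1$ and depends on no other vertex. Hence $\sum_v\delta_v\le\sum_yq_y$, a contradiction.

For rank three, a vertex can depend on two others, and the factor two in Lemma 3.5 allows for this. The difficulty is that $y$ can depend on $v$ while lying in many edges included in $U$, all through the pair $\{y,v\}$. Most of the remaining work concerns such pairs.

For the rest of this section the rank of $E$ is at most three.

**Definition.** A weight $\omega$ is *admissible* iff $\omega(U\cup e)=\omega(U)$ whenever $e\in E$, $|e|=3$ and $|e\setminus U|=1$.

Constant weights are admissible. In Lemmas 3.7–3.10 we assume that
$$\omega\text{ is admissible},\qquad D(e)\le0\text{ for all }e\in E,\qquad |S_v|\ge3\text{ for all }v\in V.\tag{$*$}$$

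**Definition.** A pair of vertices is *heavy* iff it is included in at least two edges of size three. A vertex is *light* iff it is in no heavy pair.

Fix an inclusion-minimal set of heavy pairs covering all vertices which are not light. Each chosen pair has a vertex in no other chosen pair, so these pairs form vertex-disjoint stars. Each star has a *center*, chosen arbitrarily if the star is a single pair. Its other vertices are the *satellites* of that center. Thus every vertex is light, a center or a satellite, and these cases are exclusive.

Write $c(x)$ for the center of the satellite $x$. For each satellite $x$, fix two distinct edges
$$e_x=\{x,c(x),y\},\qquad e'_x=\{x,c(x),y'\}$$
of size three. Call $y$ and $y'$ the *anchors* of $x$. Anchors may be vertices of any kind, and different satellites may share anchors or chosen edges.

**Definition.** An *obstruction* is a pair $(a,U)$ such that $a$ is blocked in $U$. Its weight is $\omega(U)$. It is *internal* iff $a$ is a center and all dependents of $a$ in $U$ are satellites of $a$. Each obstruction which is not internal is *charged* to one vertex, by the first of the following rules that applies. Remaining choices are arbitrary.

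1. Charge it to a light vertex which depends on $a$ in $U$.
2. Charge it to a satellite $x\in U$ with $a\notin\{x,c(x)\}$, such that either $x$ depends on $a$ in $U$, or $a$ is an anchor of $x$ and $c(x)$ depends on $a$ in $U$.
3. Charge it to a center which depends on $a$ in $U$. If $a$ is a satellite, use $c(a)$ only when no other center is available.

Some rule applies, since $a$ has a dependent which is not a satellite of $a$.

Let $h_v(U)$ be the number of obstructions $(a,U)$ charged to $v$. It is zero if $v\notin U$. Let $\chi_v=\sum_U\omega(U)h_v(U)$. For a center $c$, let $\iota_c$ be the total weight of the internal obstructions $(c,U)$. Then
$$\sum_{v\in V}\delta_v=\sum_{v\in V}\chi_v+\sum_{c\text{ a center}}\iota_c.\tag{2}$$
We will show that each light vertex, and each star, contributes more to the left side than to the right.

**Lemma 3.7** *If $v$ is light, then $\chi_v<\delta_v$.*

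**Proof.** Two distinct maximal edges through $\{v,a\}$ would both have size three, making this pair heavy. So if $v$ depends on some vertex in $U$, then $t_v(U)\le1$. By Observation 3.2 and Lemma 3.5,
$$\chi_v\le2q_v\le\delta_v-\beta_v.$$
If $\{v\}\notin\mathcal F$, then $\beta_v\ge\omega(\emptyset)>0$. If $\{v\}\in\mathcal F$, then $\{v\}$ is an edge and $v$ never depends on another vertex. In that case $\chi_v=0$, while $q_v\ge\omega(\{v\})>0$. ∎

**Definition.** Let $x$ be a satellite and let $c(x)\in U$. Call $x$ *dead* in $U$ iff $U$ contains neither anchor of $x$. If $U$ contains an anchor, call $x$ *on* or *off* according as $x\in U$ or $x\notin U$. Let
$$n_x=\omega[c(x)\in U,\ x\text{ is dead in }U],\qquad \beta'_x=\sum_{U:\ x,\,c(x)\notin U}b_x(U).$$

**Lemma 3.8** *Every satellite $x$ satisfies*
$$\chi_x+n_x+\beta'_x\le\delta_x.$$
*The inequality is strict if $\{x\}$ or $\{x,c(x)\}$ belongs to $\mathcal F$.*

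**Proof.** Let $c=c(x)$ and let $y,y'$ be the anchors. For $U\ni x$, let $m(U)$ be the number of the edges $e_x,e'_x$ not included in $U$. Averaging Lemma 3.3 over these two edges gives
$$\delta_x-\chi_x\ge\beta_x+\sum_{U\ni x}\omega(U)\big(m(U)-h_x(U)\big).\tag{3}$$

We check that $h_x(U)\le m(U)$. If $(a,U)$ is charged to $x$, then $a\notin\{x,c\}$, and $x$ or $c$ depends on $a$. Thus $e_x\subseteq U$ forces $a=y$, and $e'_x\subseteq U$ forces $a=y'$. This covers the cases $m(U)=0$ and $m(U)=1$. If $m(U)=2$, the second alternative of rule 2 cannot hold, since it puts $x$, $c$ and an anchor in $U$. So $x$ depends on $a$, and $h_x(U)\le2$.

Let $\mathcal W$ be the family of members containing $x$ and $c$ but neither anchor, and let $w$ be its total weight. For $W\in\mathcal W$, the sets $W+y$ and $W+y'$ are in $\mathcal F$ and have weight $\omega(W)$ by admissibility. We have $m(W+y)=1$. Since $y$ is not blocked in $W+y$, we have $h_x(W+y)=0$. The same holds for $W+y'$. All these sets are distinct, so the sum in (3) is at least $2w$.

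The members counted by $n_x$ which contain $x$ have total weight $w$. Any other member $U$ counted by $n_x$ contains $c$ and has weight $b_x(U)+\omega(U+x)$, where $U+x$ is either in $\mathcal W$ or outside $\mathcal F$. Hence
$$n_x\le2w+\beta_x-\beta'_x.$$
Together with (3), this proves the inequality.

If $U=\{x\}$ or $U=\{x,c\}$ is a member, then $m(U)=2$ and $h_x(U)=0$. As $U$ contains no anchor, this is a positive term of (3) not used above. ∎

For the next two lemmas, fix a center $c$. Let $A$ be its set of satellites, and put
$$j=|A|,\qquad K=\frac{2^j-1}{j}.$$
Then $K\ge1$, and $2^s-1\le Ks$ for $0\le s\le j$ by convexity.

**Lemma 3.9** *We have $\iota_c\le K\sum_{x\in A}\beta'_x$. The inequality is strict if, for some $x\in A$, neither $\{x\}$ nor $\{x,c\}$ belongs to $\mathcal F$.*

**Proof.** For $W\in\mathcal F$ with $c\notin W$, let
$$A(W)=\{x\in A\setminus W\mid W+x\notin\mathcal F\}.$$
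For $x\in A(W)$ we have $b_x(W)=\omega(W)$.

Let $(c,U)$ be internal and put $W=\pi(U-c)$. Then $U=(W\cup Y)+c$, where $Y\subseteq A$ is the non-empty set of dependents of $c$. Since $W$ is the largest member included in $U-c$, we have $Y\subseteq A(W)$. Also $\omega(U)\le\omega(W)$. Therefore
$$\iota_c\le\sum_W\big(2^{|A(W)|}-1\big)\omega(W)\le K\sum_W|A(W)|\,\omega(W)\le K\sum_{x\in A}\beta'_x.$$
Under the additional hypothesis, the choice $W=\emptyset$, $Y=\{x\}$ is counted in the first sum but comes from no member $U$. ∎

The factor $K$ is exponentially large. The next lemma recovers it, by showing that a charge to $c$ is either offset by dead satellites or accompanied by exponentially many other members of $\mathcal F$.

**Lemma 3.10** *We have $\displaystyle \chi_c-\sum_{x\in A}n_x\le\delta_c/K$.*

**Proof.** For $U\ni c$, let $p(U)$ be the number of satellites in $A$ which are on, and let $z(U)$ be the number which are dead. Call $h_c(U)-z(U)$ the *excess* of $U$, and call $U$ *critical* iff its excess is positive. We have
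$$\chi_c-\sum_{x\in A}n_x=\sum_{U\ni c}\omega(U)\big(h_c(U)-z(U)\big).$$
If $x$ is not on in $U$, then $e_x\not\subseteq U$. Applying Lemma 3.3 to $c$ and $e_x$, and summing over $x\in A$, gives
$$j\delta_c\ge j\beta_c+2\sum_{U\ni c}\omega(U)\big(j-p(U)\big).\tag{4}$$

For $R\subseteq V\setminus A$ with $c\in R$, let $\mathcal C_R=\{U\in\mathcal F\mid U\setminus A=R\}$. Define
$$\begin{aligned}
M_1(R)&=j\,b_c(R-c)\quad\text{if }R-c\in\mathcal F,\text{ and }0\text{ otherwise},\\
M_2(R)&=\sum_{U\in\mathcal C_R}2\omega(U)\big(|U\cap A|-p(U)\big),\\
M_3(R)&=\sum_{U\in\mathcal C_R}2\omega(U)\big(j-|U\cap A|\big).
\end{aligned}$$
All terms are non-negative. By (4), the sum of these quantities over all $R$ is at most $j\delta_c$. It therefore suffices to fix $R$ and distribute $M_1(R)+M_2(R)+M_3(R)$ so that each critical $U\in\mathcal C_R$ receives at least $(2^j-1)\omega(U)$ times its excess.

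We claim that every critical $U\in\mathcal C_R$ has one of three forms.

(a) $U=R+x$, where $x\in A$ is on and the other satellites in $A$ are off. The excess is one, $R\notin\mathcal F$ and $R-c\in\mathcal F$.

(b) $U=R+x$, where $x\in A$ is dead and the other satellites in $A$ are off. The excess is one.

(c) $U=R$ and $z(R)\le1$. The satellites in $A$ which are not dead are off, and the excess is at most $2-z(R)$.

Suppose first that some $x\in A$ is on, with anchor $y\in U$. Let $(a,U)$ be charged to $c$. Since $c$ depends on $a$, we have $a\in\{x,y\}$. If $a=y$, rule 2 would have been available. So $a=x$. It follows that $h_c(U)=1$, that $z(U)=0$, and that no other satellite in $A$ is on. Thus all the others are off and $U=R+x$. Since rules 1 and 2 did not apply to $(x,U)$, no light vertex or satellite depends on $x$. By rule 3, no center other than $c$ does. Hence $\pi(R)=\pi(U-x)=R-c$, and (a) holds.

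Suppose next that no satellite in $A$ is on. Then every element of $U\cap A$ is dead. Since $z(U)<h_c(U)\le2$, either (b) or (c) holds. This proves the claim.

Adding an off satellite to a member completes an edge of size three, and leaves the other off satellites off. By admissibility, any set of off satellites can be added to give a member of the same weight.

Let $R+x$ have form (a) or (b). For every $X$ with $x\in X\subseteq A$, the set $R\cup X$ is a member of weight $\omega(R+x)$. Give $R+x$ the fraction $1/|X|$ of the term of $R\cup X$ in $M_3(R)$. At most $|X|$ such shares are taken from this term. The amount received by $R+x$ is
$$2\omega(R+x)\sum_{i=1}^{j}\binom{j-1}{i-1}\frac{j-i}{i}
=2\omega(R+x)\sum_{i=1}^{j-1}\binom{j-1}{i}=(2^j-2)\,\omega(R+x).$$
A further $\omega(R+x)$ is needed. In case (a), $M_1(R)=j\,\omega(R-c)\ge j\,\omega(R+x)$. There are at most $j$ sets of this form, so each can take $M_1(R)/j$. In case (b), $R+x$ takes its own term of $M_2(R)$, which is $2\omega(R+x)$.

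Finally, suppose that $R$ is critical. Then $R\in\mathcal F$, so form (a) does not occur in $\mathcal C_R$. Also, a satellite which is dead in $R+x$ is dead in $R$.

If $z(R)=0$, then $R$ is the only critical member of $\mathcal C_R$. It takes all of
$$M_3(R)=2\omega(R)\sum_{X\subseteq A}(j-|X|)=j2^j\omega(R)\ge2(2^j-1)\,\omega(R).$$
If $z(R)=1$, let $x$ be the dead satellite. The only other possible critical member is $R+x$. The terms of $M_3(R)$ belonging to $R\cup X$ with $X\subseteq A-x$ are therefore unused. There are $2^{j-1}$ of them, each at least $2\omega(R)$, and $R$ takes them all. In both cases $R$ receives enough. ∎

We can now prove the weighted form of Theorem 3.1.

**Theorem 3.11** *Let $\mathcal F=\mathcal F(E)$, where $E=G(\mathcal F)$ has rank at most three. Let $\omega$ be an admissible weight such that $D(e)\le0$ for all $e\in E$. Then $\mathcal F$ is Boolean and $\omega$ is constant.*

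**Proof.** We use induction on $|E|$. The case $E=\emptyset$ is trivial, so let $E\ne\emptyset$.

Suppose that $|S_v|\ge3$ for every $v$, so that $(*)$ holds. Consider a star with center $c$ and satellites $A$. Since $K\ge1$ and $\iota_c\le\delta_c$, Lemmas 3.10 and 3.9 give
$$\chi_c-\sum_{x\in A}n_x\le\frac{\delta_c-\iota_c}{K}+\frac{\iota_c}{K}\le\delta_c-\iota_c+\sum_{x\in A}\beta'_x.$$
Adding the inequalities of Lemma 3.8 for $x\in A$ yields
$$\iota_c+\chi_c+\sum_{x\in A}\chi_x<\delta_c+\sum_{x\in A}\delta_x.$$
The inequality is strict because any $x\in A$ meets the condition for strictness in Lemma 3.8 or the one in Lemma 3.9. Summing over the stars, and using Lemma 3.7 for the light vertices, contradicts (2).

Hence some vertex $v$ has $d=|S_v|\le2$, and Lemma 3.5(ii) applies. Put $N=N_v$ and
$$\mathcal F_0=\{W\in\mathcal F\mid v\notin W\},\qquad \mathcal F'=\{W\setminus N\mid W\in\mathcal F_0\}.$$
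The generators of $\mathcal F_0$ are the edges of $E\setminus S_v$. The identity $W=\pi((W\cup N)-v)$ shows that the union-preserving map $W\mapsto W\setminus N$ has an order-preserving inverse. It is therefore an isomorphism from $\mathcal F_0$ onto $\mathcal F'$. In particular,
$$G(\mathcal F')=\{g\setminus N\mid g\in E\setminus S_v\}$$
has $|E|-d$ edges and rank at most three.

For $W\in\mathcal F_0$, the members $U$ with $\pi(U-v)=W$ are exactly the sets $W\cup Z$ with $Z\in\mathcal F(S_v)$. They lie between $W$ and $W\cup N$, so all have weight $\omega(W)$. Let $k(W)$ be their number, which is the number of distinct sets $Z\setminus W$. The function $k$ is positive and non-increasing, it depends only on $W\cap N$, and $k(\emptyset)=2^d$. Define a weight on $\mathcal F'$ by
$$\omega'(W\setminus N)=k(W)\,\omega(W).$$

This weight is admissible. Indeed, if $|g\setminus N|=3$, then $g\cap N=\emptyset$. So if exactly one vertex of $g$ lies outside $W\setminus N$, passing from $W$ to $W\cup g$ changes neither $k$ nor $\omega$.

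Let $g\in E\setminus S_v$ and $W=\pi(U-v)$. The conditions $g\subseteq U$, $g\subseteq W$ and $g\setminus N\subseteq W\setminus N$ are equivalent. Thus the value of $D$ at $g\setminus N$ for $(\mathcal F',\omega')$ equals $D(g)\le0$.

By induction, $\mathcal F'$ is Boolean and $\omega'$ is constant. Since $k$ and $\omega$ are positive and non-increasing on $\mathcal F_0$, comparison with their values at $\emptyset$ shows that both are constant there. So $\omega$ is constant on $\mathcal F$, and
$$|\mathcal F|=2^d|\mathcal F'|=2^{|E|}.\qquad∎$$

Theorem 3.1 is the case $\omega=1$. Its dual answers Problem 2.1, and Poonen's strict form of it, for generating families of maximum degree three.

**Corollary 3.12** *Let $\mathcal H=\mathcal F(\mathcal G)$, where $\mathcal G$ is non-empty and has maximum degree at most three. Then either some element belongs to more than half of the members of $\mathcal H$, or the generators of $\mathcal H$ are pairwise disjoint and every element of $\bigcup\mathcal H$ belongs to exactly half.*

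**Proof.** Suppose that no element belongs to more than half of the members. By Observation 1.1 and Theorem 3.1, $\mathcal H$ is Boolean. An element of exactly $i$ generators then belongs to the fraction $1-2^{-i}$ of the members, so $i=1$. ∎

The degree bound in Theorem 2.5 is needed on one side only.

**Corollary 3.13** *Let a bipartite graph with classes $X$ and $Y$ have at least one edge, and let every vertex of $X$ have degree at most three. Then each class has a vertex which belongs to at most half of the maximal stable sets.*

**Proof.** Let $E$ be as in Observation 1.2. For $X$, apply Theorem 3.1. For $Y$, we need a vertex in at least half of the members of $\mathcal F(E)$. Theorem 2.4 supplies one unless $E$ has maximum degree at most two. In that case Corollary 3.12 applies. ∎

## 4 Families generated by hypergraphs of higher rank

When the rank exceeds three, a vertex can depend on more than two others, and Lemma 3.5 is too weak. It can be strengthened when enough edges at $v$ meet only in $v$. Throughout this section $\omega=1$.

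**Theorem 4.1** *Every non-empty linear hypergraph of rank at most four has an edge of density at most $\frac12$.*

**Proof.** Suppose that $D(e)<0$ for every edge. By Lemma 3.5(ii), each vertex is in at least three edges.

Call $y$ *private* in $U$ iff it lies in exactly one edge included in $U$. Let $k_v(U)$ be the number of edges $e$ with $v\in e\subseteq U$ which have a private vertex other than $v$. By linearity, these private vertices are exactly the dependents of $v$. Put $\kappa_v=\sum_Uk_v(U)$.

For $t\ge1$, consider the members which include exactly $t$ of the edges containing $v$. Let $w_t(v)$ be the number of them in which $v$ is blocked, and $u_t(v)$ the number in which it is not.

An edge $e\subseteq U$ with exactly one private vertex $y$ contributes at most three to $\sum_vk_v(U)$, and $U$ is counted by $u_1(y)$. An edge with two or more private vertices contributes at most four, and $U$ is counted by $w_1(y)$ for each of them. Hence
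$$\sum_v\kappa_v\le\sum_v\big(3u_1(v)+2w_1(v)\big).$$
We obtain a contradiction by showing that $\kappa_v>3u_1(v)+2w_1(v)$ for every $v$. Fix $v$, omit it from the notation, and let $d\ge3$ be the number of edges containing it.

Deleting $v$ where it is not blocked shows that at least $\sum_tu_t$ members avoid $v$. Summing $D(e)<0$ over the edges at $v$ therefore gives
$$d\,w_d>\sum_{t=1}^{d-1}\big(2(d-t)u_t+(d-2t)w_t\big).\tag{5}$$

Let $\varphi_i$ be the number of members $U\supseteq N_v$ with $k_v(U)=i$. For such a member with $1\le i<d$, the set $\pi(U-v)+v$ includes exactly $d-i$ edges at $v$. It is a member in which $v$ is not blocked. By Lemma 3.4, $\varphi_i\le u_{d-i}$.

For $i\ge1$ we have $(d-2)i\ge d$, with two exceptions: the left side is $d-2$ if $i=1$, and it is $d-1$ if $(d,i)=(3,2)$. Let $\varepsilon=1$ if $d=3$ and $\varepsilon=0$ otherwise. Using $w_d=\sum_{i\ge1}\varphi_i$ and then (5), we get
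$$\begin{aligned}
(d-2)\kappa&\ge(d-2)\sum_{t=1}^{d-1}w_t+d\,w_d-2u_{d-1}-\varepsilon u_1\\
&>2\sum_{t=1}^{d-2}\big((d-t)u_t+(d-1-t)w_t\big)-\varepsilon u_1.
\end{aligned}$$
For $d=3$ this says $\kappa>3u_1+2w_1$.

Let $d\ge4$. Take $U$ counted by $u_1$ and one of the $d-1$ edges $e\ni v$ not included in $U$. By linearity, $U\cup e$ includes exactly two edges at $v$. Given $U\cup e$, there are at most two choices for $e$, and then at most seven for $U$. Thus $14(u_2+w_2)\ge(d-1)u_1$, and
$$(d-2)\kappa>\Big(2(d-1)+\frac{(d-1)(d-3)}{7}\Big)u_1+2(d-2)w_1.$$
The coefficient of $u_1$ exceeds $3(d-2)$ by $(d^2-11d+31)/7$, which is positive for every $d$. ∎

By Observation 1.2, the conclusion of Theorem 2.5 thus also holds for bipartite graphs of maximum degree four without four-cycles.

The last result applies to every rank and does not require linearity.

**Theorem 4.2** *Let $r\ge4$ and $s=\lceil2^r\ln r\rceil$. Let $E$ be a non-empty hypergraph of rank at most $r$ in which every vertex $v$ lies in $s$ edges which pairwise meet only in $v$. Then some edge has density less than $\frac12$.*

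**Proof.** Suppose that $D(e)\le0$ for every edge. For each $v$, fix $s$ edges as in the statement. Let $m_t(v)$ be the number of members which contain $v$ and include exactly $t$ of these edges. The vertex $v$ can depend on another vertex only when $t\le1$. By Observation 3.2,
$$\sum_v\delta_v\le(r-1)\sum_v\big(m_0(v)+m_1(v)\big).\tag{6}$$

Fix $v$ and put $M=2^{r-1}-1$. Adding a missing one of the $s$ edges to a member containing $v$ raises $t$ by exactly one. Given the edge and the result, there are at most $M$ choices for the original member. Hence $(s-t)m_t\le M(t+1)m_{t+1}$ for $0\le t<s$. This gives
$$m_0\le\frac{Mm_1}{s},\qquad m_t\ge\frac{Mm_1}{s}\binom st M^{-t}\quad(1\le t\le s).$$
Also $m_1>0$, since it counts a smallest of the $s$ edges.

Let $P=(1+1/M)^{s-1}$. Averaging Lemma 3.3 over the $s$ edges yields
$$\delta_v\ge2\sum_{t=0}^s\Big(1-\frac ts\Big)m_t\ge2m_0+\frac{2Mm_1}{s}(P-1).$$
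With the bound on $m_0$, it follows that
$$\delta_v-(r-1)(m_0+m_1)\ge\frac{Mm_1}{s}\Big(2P-(r-1)\Big(1+\frac sM\Big)\Big).$$

Put $\lambda=s/2^{r-1}\ge2\ln r$. Since $1+1/M=(1-2^{1-r})^{-1}$ and $r\ge4$, we have $P\ge\frac78\exp\lambda$ and $s/M\le\frac87\lambda$. The function $\exp(\lambda)/(1+\frac87\lambda)$ is increasing for $\lambda\ge1$, and $2\ln r\le r$. Therefore
$$\frac{2P}{1+s/M}\ge\frac{\frac74r^2}{1+\frac87r}>r-1.$$
So $\delta_v>(r-1)(m_0(v)+m_1(v))$ for every $v$, contradicting (6). ∎
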